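# Wild binary segmentation: a counterexample and a short proof of the sharp theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Fryzlewicz (2014), Theorem 3.2, asserts that wild binary segmentation (WBS) is consistent at a near-optimal rate. It cannot be proved as stated: we show that it is false for a signal with four change-points. It becomes true when log T is replaced by (T/δ)³ log T, where δ is the minimum spacing, and this factor is sharp. The same short proof gives the original statement at full strength when δ is of order T, and for all δ under either of the two known repairs of the algorithm. The proof rests on one application of the AM–GM inequality.

## 1. Setting and results

### 1.1 Model and algorithm

Write $(a,c]=\{a+1,\dots,c\}$. We observe $X_t=f_t+\varepsilon_t$ for $1\le t\le T$, where $T\ge 2$ and the $\varepsilon_t$ are independent $N(0,1)$. Let $0=\eta_0<\eta_1<\dots<\eta_{N+1}=T$. The signal $f$ is constant on each $(\eta_{i-1},\eta_i]$. These pieces have length at least $\delta$, a positive integer. The jumps $\kappa_i=|f_{\eta_i+1}-f_{\eta_i}|$, $1\le i\le N$, are at least $\kappa>0$.

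For a vector $x$ and integers $a<b<c$, let $\bar x_{(a,b]}$ be the mean of $x$ over $(a,b]$, and put

$$
D_x(a,b,c)=\bar x_{(a,b]}-\bar x_{(b,c]},\qquad w^2=\frac{(b-a)(c-b)}{c-a},\qquad Q_x(a,b,c)=w\,|D_x(a,b,c)|.
$$

Thus $Q_X$ is the absolute CUSUM statistic. We have $Q_x=|\langle x,\psi\rangle|$ for a unit vector $\psi$ supported on $(a,c]$ and orthogonal to constants. With $h=\min(b-a,c-b)$,

$$
h/2\le w^2\le \min\{h,\ (c-a)/4\}. \tag{1}
$$

Draw $M$ intervals independently, each with two uniform endpoints put in order. Each draw gives any fixed interval of length at least 2 with probability at least $2/T^2$.

The algorithm has a threshold $\zeta$ and starts with a call on $(0,T]$. A call on $(s,e]$ does the following.

1. The *candidates* are the drawn intervals $(a,c]\subseteq(s,e]$ of length at least 2. The *score* of a candidate is $\max_b Q_X(a,b,c)$.
2. If no score exceeds $\zeta$, stop.
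3. Otherwise select a candidate with score above $\zeta$. Record its maximiser $b$, and make calls on $(s,b]$ and $(b,e]$.

**WBS** selects the candidate with the largest score. The **narrowest rule** selects the shortest candidate with score above $\zeta$. The recorded points are $\hat\eta_1<\dots<\hat\eta_{\hat N}$.

Ties may be broken arbitrarily. Our proofs also allow further subintervals of $(s,e]$ as candidates, so they cover the optional augmentation in [F].

Put $\pi_M=T\delta^{-1}(1-\delta^2T^{-2}/9)^M$.

> **Claim** ([F], Theorem 3.2). Let $f$ be bounded, and let $\kappa\sqrt\delta$ be at least a large constant times $\sqrt{\log T}$. There are constants $\underline C,\overline C,C,C_1$ such that, if $\underline C\sqrt{\log T}\le\zeta\le\overline C\kappa\sqrt\delta$, then with probability at least $1-C_1/T-\pi_M$, WBS gives $\hat N=N$ and $\max_i|\hat\eta_i-\eta_i|\le C\kappa^{-2}\log T$.

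### 1.2 Previous results

Wang, Yu and Rinaldo [WYR] pointed out that the proof in [F] has critical errors. They proved the claimed rate when the random intervals have length $O(\delta)$, which requires knowing the order of $\delta$. Baranowski, Chen and Fryzlewicz [BCF] introduced the narrowest rule and proved the claimed rate for it.

For WBS-type procedures without a length cap, Wang and Samworth [WS] and Cho and Kirch [CK] proved bounds that deteriorate with $T/\delta$. Yu [Y, after Theorem 3] remarks, without proof, that removing the cap costs a factor $(T/\delta)^2$ in the rate.

Kovács et al. [KLBM, Section 3] state that, contrary to [F], greedy selection does not give optimal detection. So doubt about the Claim is not new. I know of no earlier proof that it is false, and no determination of the correct rate.

### 1.3 New results

**Theorem 1.** *Run one of the following:*

*(a) WBS, ignoring candidates longer than $\rho\delta$, where $\rho\ge2$;*

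*(b) the narrowest rule with no length cap, in which case put $\rho=2$.*

*If $80\sqrt{\rho^3\log T}\le\zeta\le\frac14\kappa\sqrt\delta$, then with probability at least $1-1/T-\pi_M$,*

$$
\hat N=N\qquad\text{and}\qquad|\hat\eta_i-\eta_i|\le 256\,\rho^3\kappa_i^{-2}\log T\quad\text{for all } i .
$$

With $\rho=\max(2,T/\delta)$, part (a) ignores nothing. So the Claim holds for **unmodified WBS** with $\log T$ replaced by $(T/\delta)^3\log T$.

Theorem 1 also gives the Claim **verbatim**, with the same signal condition, threshold range, rate and probability, in three cases:

- for unmodified WBS, when $T/\delta$ is bounded;
- for WBS with lengths capped at a fixed multiple of $\delta$, as in [WYR];
- for the narrowest rule, for every $\delta$ and with no cap, as in [BCF].

Boundedness of $f$ is not needed. The next theorem shows that the factor $(T/\delta)^3$ cannot be reduced.

**Theorem 2.** *Let $\delta$, $M$ and $\kappa\le1$ depend on $T$. Put $\rho=T/\delta$, and suppose that*

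$$
\rho\to\infty,\qquad \kappa^2\delta/\log T\to\infty,\qquad M/\rho\to\infty .
$$

*Let $f$ have the change-points $\eta_i=\lfloor T/2\rfloor+(i-2)\delta$, $1\le i\le4$, and the successive levels*

$$
d,\quad d+\kappa,\quad 0,\quad -d-\kappa,\quad -d,\qquad\text{where } d=4\kappa/\sqrt\rho .
$$

*Let $b$ be the split point with the largest CUSUM in the first call of WBS. For positive integers $r=o(\delta)$, let $F$ be the event $\min_{1\le i\le 4}|b-\eta_i|>r$.*

*(i) If $r=o(\rho^3\kappa^{-2}\log T)$, then $P(F)\ge T^{-o(1)}$.*

*(ii) If $r=o(\rho^3\kappa^{-2})$ and $\rho\ge\log T$, then $P(F)\to1$.*

For large $T$ this signal satisfies the hypotheses of the Claim. The condition on $M$ loses nothing, because $\pi_M>1$ when $M\le\rho^2$. On $F$, whatever the threshold, WBS either returns nothing or returns a point more than $r$ from every change-point.

**The Claim is therefore false.** Take $\kappa=1$, $\delta=\lfloor T^{3/4}\rfloor$ and $M=T$. The Claim promises errors $O(\log T)$ with probability tending to one. By (ii), with probability tending to one the first split is more than $T^{0.7}$ from every change-point. This example also rules out the factor $(T/\delta)^2$. It refutes Theorem 3.3 of [F] too, since every nonempty model considered there contains the first split.

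By (i), the rate in Theorem 1(a) is sharp at confidence $1-O(1/T)$, including the logarithm. For unit jumps, the spacing that WBS needs is $T^{3/4}$ up to a logarithmic factor.

### 1.4 What makes the proof simpler

The scheme of [F], repaired in [WYR], has three stages. It describes the shape of the noiseless CUSUM curve and its decay near a peak, following Venkatraman [V]. It derives a coarse localisation. It then refines this through a least-squares decomposition with several noise terms. The proof in [BCF] needs only intervals with one change-point, but it uses exact formulas for differences of contrasts and a separate noise bound for those differences.

The proof below needs no description of the noiseless curve and no refinement stage. It uses one noise event, treats both selection rules together, and quotes only the Gaussian tail bound. The idea is that at a maximiser of the *observed* CUSUM, the data must show a jump in every surrounding window. Deep inside a constant piece, noise cannot produce such a jump.

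The isolating intervals and the form of the induction come from [F]. Lemma 1 can be viewed as a quantitative sample version of Venkatraman's observation that the noiseless maximum is attained at a change-point. It is also related to the margin property of Hartigan's $k$-means method [TV].

## 2. The key inequality

In this section, $b$ maximises $Q_X(a,\cdot,c)$. Write

$$
n=c-a,\qquad h=\min(b-a,c-b),\qquad D=D_X(a,b,c),\qquad A=Q_X(a,b,c)=w|D|,
$$

and let $m=\frac12(\bar X_{(a,b]}+\bar X_{(b,c]})$.

**Lemma 1.** *For any data with $D\ge0$, and any $a\le p<b<q\le c$,*

$$
\bar X_{(p,b]}\ge m+\frac{b-p}{2n}D,\qquad \bar X_{(b,q]}\le m-\frac{q-b}{2n}D .
$$

*Proof.* Subtract a constant so that $\bar X_{(a,c]}=0$. Put $S(t)=X_{a+1}+\dots+X_t$ and $W(t)=(t-a)(c-t)/n$. Then

$$
Q_X(a,t,c)=\frac{|S(t)|}{\sqrt{W(t)}},\qquad S(b)=D\,W(b),\qquad m=\frac{D(a+c-2b)}{2n}.
$$

By maximality and AM–GM,

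$$
S(t)\le D\sqrt{W(b)W(t)}\le\tfrac D2\{W(b)+W(t)\}.
$$

This also holds at $t=a$ and $t=c$, where $S(t)=0$. Hence

$$
S(t)-S(b)\le\tfrac D2\{W(t)-W(b)\}=(t-b)\Big(m-\frac{t-b}{2n}D\Big).
$$

Divide by $t-b$, for $t=p$ and for $t=q$. ∎

Subtract the two inequalities, replacing $X$ by $-X$ if $D<0$. If $p=a$ or $q=c$, use instead the exact value $m\pm D/2$ of that mean. This gives

$$
|D_X(p,b,q)|\ge\frac{q-p}{2n}|D|\ \text{ always},\qquad |D_X(p,b,q)|\ge\frac{|D|}2\ \text{ if } p=a\text{ or }q=c. \tag{2}
$$

The window $(b-h,b+h]$ shares an endpoint with $(a,c]$. So (2) and (1) give

$$
Q_X(b-h,b,b+h)\ge\sqrt{h/2}\;|D|/2\ge A/\sqrt8. \tag{3}
$$

Let $\lambda=\sqrt{8\log T}$, and let $E$ be the event that $Q_\varepsilon\le\lambda$ for all triples. There are at most $T^3/6$ triples, and each fails with probability at most $2T^{-4}$. Thus $P(E)\ge1-1/T$.

**Lemma 2.** *Suppose that $E$ holds, $\rho\ge1$, $n\le\rho\delta$ and $A^2>8\rho^2\lambda^2$. Then some change-point $\eta_i$ with $a<\eta_i<c$ satisfies*

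$$
|b-\eta_i|\le 8\rho^2\lambda^2/D^2 .
$$

*Proof.* We may assume that $b$ is not a change-point. Let $(p,q]$ be the maximal subinterval of $(a,c]$ with $p<b<q$ on which $f$ is constant.

Either $p=a$, or $q=c$, or $q-p\ge\delta\ge n/\rho$. In each case (2) gives $|D_X(p,b,q)|\ge|D|/(2\rho)$. Put $v=\min(b-p,q-b)$. Since $f$ is constant on $(p,q]$,

$$
\lambda^2\ge Q_\varepsilon(p,b,q)^2=Q_X(p,b,q)^2\ge\frac v2\cdot\frac{D^2}{4\rho^2}.
$$

So $v\le8\rho^2\lambda^2/D^2<A^2/D^2=w^2\le h$. The endpoint $p$ or $q$ at distance $v$ from $b$ is therefore neither $a$ nor $c$. It is a change-point. ∎

## 3. Proof of Theorem 1

Put $\Lambda^2=32\rho^3\lambda^2=256\rho^3\log T$. The hypotheses give

$$
16\lambda\le\Lambda,\qquad 5\Lambda\le\zeta\le\kappa\sqrt\delta/4 .
$$

**Isolating intervals.** Let $\ell=\lceil\delta/4\rceil$, so that $2\ell-1\le(\delta+1)/2\le\delta$. Say that $(a,c]$ *isolates* $\eta_i$ if both $\eta_i-a$ and $c-\eta_i$ lie in $[\ell,2\ell-1]$. Such an interval has length at most $\delta+1\le\rho\delta$. On $E$, its score is at least

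$$
\kappa_i\sqrt{\delta/8}-\lambda>\kappa_i\sqrt\delta/4\ge\zeta. \tag{4}
$$

One draw isolates $\eta_i$ with probability at least $2\ell^2/T^2\ge\delta^2/(8T^2)$, and $N\le T/\delta$. So with probability at least $1-1/T-\pi_M$, the event $E$ holds and every change-point is isolated by a drawn interval. Assume this from now on.

**The induction.** For $1\le i\le N$, call an integer $x$ *accurate* for $\eta_i$ if $\kappa_i^2|x-\eta_i|\le\Lambda^2$. This implies $|x-\eta_i|\le\delta/400$. Only $0$ is accurate for $\eta_0$, and only $T$ for $\eta_{N+1}$. We prove the following by induction on $k-j\ge1$.

> If $s$ is accurate for $\eta_j$ and $e$ is accurate for $\eta_k$, then the call on $(s,e]$ and its descendants record exactly $k-j-1$ points, one accurate for each of $\eta_{j+1},\dots,\eta_{k-1}$.

The case $(s,e]=(0,T]$ is the theorem. Call $\eta_{j+1},\dots,\eta_{k-1}$ *pending*.

*Step 1: windows without a pending change-point have small CUSUM.* Suppose that $(p,q]\subseteq(s,e]$ and no pending change-point lies strictly between $p$ and $q$. On this window $f$ equals a constant, except possibly on $(s,\eta_j]$ and $(\eta_k,e]$, where it is off by $\kappa_j$ and $\kappa_k$ respectively. By accuracy, the discrepancy has squared norm at most $2\Lambda^2$. Hence

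$$
Q_X(p,t,q)\le\sqrt2\,\Lambda+\lambda<\zeta/\sqrt8\qquad(p<t<q). \tag{5}
$$

In particular, the call stops if $k=j+1$.

Now let $k>j+1$. The integers $s-\eta_j$ and $\eta_k-e$ are less than $\delta/2$, hence at most $(\delta-1)/2$. So the intervals isolating pending change-points lie in $(s,e]$.

By (4), the algorithm selects an interval $(a,c]$ and a split $b$. In the notation of Section 2, we have $A>\zeta$ and $n\le\rho\delta$. Under rule (b) we even have $n\le\delta+1$.

*Step 2: the split is close to a pending change-point.* Since $A^2>800\rho^3\lambda^2$, Lemma 2 and (1) give a change-point $\eta_i$ with $a<\eta_i<c$ and

$$
|b-\eta_i|\le\frac{8\rho^2\lambda^2}{D^2}=\frac{8\rho^2\lambda^2w^2}{A^2}\le\frac{w^2}{100\rho}\le\min\Big(\frac h{200},\frac\delta{400}\Big). \tag{6}
$$

As $s<\eta_i<e$, we have $j\le i\le k$. By (3) and (5), some pending change-point lies within $h$ of $b$.

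If $i=j$, then $h\le b-s\le\delta/200$. That pending change-point would then be less than $\delta$ from $\eta_j$, which is impossible. Likewise $i\ne k$. So $\eta_i$ is pending.

*Step 3: the fitted jump satisfies $D^2\ge\kappa_i^2/(4\rho)$.*

Under rule (a), $A$ is the largest score, so $A\ge\kappa_i\sqrt\delta/4$ by (4). Also $w^2\le\rho\delta/4$. Hence $D^2=A^2/w^2\ge\kappa_i^2/(4\rho)$.

Under rule (b), $n\le\delta+1$, so $\eta_i$ is the only change-point strictly between $a$ and $c$. By (6),

$$
|D_f(a,b,c)|\ge\kappa_i\,(1-|b-\eta_i|/h)\ge\kappa_i/2 .
$$

Also $|D_\varepsilon(a,b,c)|\le\lambda/w=|D|\lambda/A\le|D|/3$. Thus $|D|\ge3\kappa_i/8$, and so $D^2\ge\kappa_i^2/8=\kappa_i^2/(4\rho)$.

*Conclusion.* Step 3 and the first inequality in (6) give $\kappa_i^2|b-\eta_i|\le32\rho^3\lambda^2=\Lambda^2$. So $b$ is accurate for $\eta_i$, where $j<i<k$. The induction hypothesis applies to $(s,b]$ and $(b,e]$, which completes the proof. ∎

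The noise entered only through $E$. The theorem therefore holds unchanged for independent errors with $\mathbb E\exp(x\varepsilon_t)\le\exp(x^2/2)$ for all real $x$.

## 4. Proof of Theorem 2

The small offsets $\pm d$ make WBS select almost the whole sample. The midpoint $m$ of the two fitted levels is then very close to $0$, the level of the middle piece. By Lemma 1, a split near a change-point would force a random walk to stay on one side of a nearly flat line.

Throughout, $T$ is large and the constants in $O(\cdot)$ are absolute. Put

$$
\theta=\rho^{-1/2}+\frac{\lambda}{\kappa\sqrt\delta}\to0,\qquad \gamma=\kappa\rho^{-3/2}+\frac\lambda{\sqrt T}.
$$

Since $d\sqrt T=4\kappa\sqrt\delta$, we have

$$
\kappa/\rho\le d\theta,\qquad \gamma\le d\theta,\qquad \kappa\theta/\rho\le\gamma. \tag{7}
$$

Write $f=g+u$, where $g$ has levels $d,d,0,-d,-d$ and $u$ has levels $0,\kappa,0,-\kappa,0$.

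Let $E'$ be the event that $E$ holds and $|\bar\varepsilon_{(p,q]}|\le\lambda/\sqrt{q-p}$ for all $p<q$. The same union bound gives $P(E')\ge1-1/T$.

Let $G$ be the event that some drawn interval $(a_0,c_0]$ has $a_0\le T/\sqrt\rho$ and $c_0\ge T-T/\sqrt\rho$. It is independent of the noise, and $P(G)\ge1-\exp(-M/\rho)\to1$.

In Steps 1–3 we work on $E'\cap G$. Let $(a,b,c)$ maximise the CUSUM in the first call. Use the notation of Section 2, and put $U=b-a$ and $V=c-b$.

**Step 1: both sides of the split are long.** Since $d\le\kappa$, we have $D_f(a_0,\eta_2,c_0)\ge2d$. By (1), the weight of this triple is at least $\frac12\sqrt T\,(1-O(\theta))$. Since also $\lambda\le\theta d\sqrt T$,

$$
A\ge d\sqrt T\,(1-O(\theta)). \tag{8}
$$

On the other hand, $|g_t|\le d$ and $\|u\|_2=\kappa\sqrt{2\delta}$, so

$$
A\le2dw+\kappa\sqrt{2\delta}+\lambda\le2dw+0.4\,d\sqrt T .
$$

Hence $w\ge\sqrt T/4$, and (1) gives $U,V\ge T/16$.

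**Step 2: if $F$ fails, then $m=O(\gamma)$.** If $F$ fails, then $|b-T/2|\le3\delta$. By Step 1, $a\le\eta_1$ and $c\ge\eta_4$.

Put $H=\sum_{t\le b}u_t$. Then $0\le H\le\kappa\delta$ and $\sum_{t>b}u_t=-H$. Apart from $O(\delta)$ points, $g$ equals $d$ on $(a,b]$ and $-d$ on $(b,c]$. Since $d\delta/T=4\kappa\rho^{-3/2}$,

$$
\bar X_{(a,b]}=d+\frac HU+O(\gamma),\qquad \bar X_{(b,c]}=-d-\frac HV+O(\gamma). \tag{9}
$$

By (7), $D=2d\,(1+O(\theta))>0$. Therefore

$$
A=wD\le d\sqrt{c-a}\,(1+O(\theta)).
$$

Comparison with (8) gives $c-a\ge T(1-O(\theta))$. Hence

$$
|U-V|\le|2b-T|+a+(T-c)=O(\theta T).
$$

Averaging the two expressions in (9) and using (7) again,

$$
m=\frac{H(V-U)}{2UV}+O(\gamma)=O(\kappa\theta/\rho+\gamma)=O(\gamma).
$$

Fix an absolute constant $K$ such that this bound reads $|m|\le K\gamma$.

**Step 3: a noise event that forces $F$.** Let $\ell$ be an integer with $r\le\ell\le\delta/4$. For $i=1,2$, define

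$$
Y_i=\max_{|x-\eta_i|\le r}\Big|\sum_{x<t\le\eta_i+r}\varepsilon_t\Big|,\qquad Z_i=\max_{1\le j\le\ell}\ \sum_{t=1}^{j}\varepsilon_{\eta_i+r+t},
$$

and let $R_i=\{Z_i>Y_i+3K\gamma\ell\}$.

Suppose that $R_i$ holds and $|b-\eta_i|\le r$. Let $q=\eta_i+r+j$, where $j$ attains $Z_i$. Then $b<q\le\eta_3$ and $q-b\le3\ell$. Since $f\ge0$ on $(0,\eta_3]$,

$$
\sum_{b<t\le q}X_t\ge Z_i-Y_i>K\gamma\,(q-b)\ge m\,(q-b).
$$

This contradicts Lemma 1. So $R_i$ implies $|b-\eta_i|>r$.

Define $R_3$ and $R_4$ as the mirror images of these events, reversing time and the sign of the noise. Since $f\le0$ on $(\eta_2,T]$, the other half of Lemma 1 gives the same conclusion for $i=3,4$.

The four events have equal probability and depend on disjoint blocks of noise. Therefore

$$
P(F)\ge P(R_1)^4\,P(G)-1/T. \tag{10}
$$

**Step 4: the probability of $R_1$.** The variables $Y_1$ and $Z_1$ are independent. Kolmogorov's maximal inequality gives $P(Y_1>y)\le2r/y^2$. Also

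$$
\gamma^2\le2\kappa^2\rho^{-3}+16\,T^{-1}\log T .
$$

For (i), take $\ell=r$. Then $\gamma^2r=o(\log T)$ and $P(Y_1\le2\sqrt r)\ge\frac12$. Keeping only the term $j=r$ in $Z_1$,

$$
P(R_1)\ge\tfrac12\,P\big(N(0,1)>2+3K\gamma\sqrt r\big)=T^{-o(1)} .
$$

For (ii), choose $\ell$ with $r=o(\ell)$ and $\ell=o(\min\{\delta,\rho^3\kappa^{-2}\})$. Since $\delta\le T/\log T$, we have $\gamma\sqrt\ell\to0$. Also $Y_1/\sqrt\ell\to0$ in probability. By Donsker's theorem and the reflection principle, $Z_1/\sqrt\ell$ converges in law to $|N(0,1)|$. Hence $P(R_1)\to1$.

Both parts now follow from (10). ∎

**Remark 1 (the number of change-points is also wrong).** Let $M\ge T^3$. Then every interval of length at least 2 is drawn, except with probability at most $T^2\exp(-2T)$.

Suppose that $\zeta+\lambda<\kappa\sqrt{r/2}$. On $E$, each interval $(\eta_i-r,\eta_i+r]$ has score above $\zeta$, so WBS cannot terminate without recording a point inside it. On $F$ the first split is a fifth point.

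By (i), $P(\hat N>N)\ge T^{-o(1)}$ whenever $\zeta^2=o(\min\{\kappa^2\delta,\rho^3\log T\})$. So the lower bound on $\zeta$ in Theorem 1(a) also has the right order. By (ii), $P(\hat N>N)\to1$ when $\kappa=1$, $\delta=\lfloor T^{3/4}\rfloor$ and $\zeta=O(\sqrt{\log T})$.

**Remark 2 (where the published proof fails).** The proof in [F] asserts that, on the selected interval, the noiseless CUSUM falls away from a change-point with slope at least of order $\kappa\delta^{-1/2}$. For the signal above, take an interval of length of order $T$ that is symmetric about the middle piece. Across that piece the slope is only $O(\rho^{-2}\kappa\delta^{-1/2})$.

## References

[BCF] R. Baranowski, Y. Chen and P. Fryzlewicz. Narrowest-over-threshold detection of multiple change points and change-point-like features. *J. R. Stat. Soc. B* 81 (2019), 649–672.

[CK] H. Cho and C. Kirch. Two-stage data segmentation permitting multiscale change points, heavy tails and dependence. arXiv:1910.12486.

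[F] P. Fryzlewicz. Wild binary segmentation for multiple change-point detection. *Ann. Statist.* 42 (2014), 2243–2281.

[KLBM] S. Kovács, H. Li, P. Bühlmann and A. Munk. Seeded binary segmentation: a general methodology for fast and optimal change point detection. arXiv:2002.06633.

[TV] M. Telgarsky and A. Vattani. Hartigan's method: k-means clustering without Voronoi. *Proc. AISTATS*, PMLR 9 (2010), 820–827.

[V] E. S. Venkatraman. *Consistency results in multiple change-point problems.* PhD thesis, Stanford University, 1992.

[WS] T. Wang and R. J. Samworth. High dimensional change point estimation via sparse projection. *J. R. Stat. Soc. B* 80 (2018), 57–83.

[WYR] D. Wang, Y. Yu and A. Rinaldo. Univariate mean change point detection: penalization, CUSUM and optimality. *Electron. J. Stat.* 14 (2020), 1917–1961.

[Y] Y. Yu. A review on minimax rates in change point detection and localisation. arXiv:2011.01857.
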